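# The Price of Incentivizing Exploration in Bayesian Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner recommends bandit arms to myopic Bayesian agents. Suppose that after $T_0$ rounds it can recommend each of the $K$ arms with an incentive margin $p$, which may be exponentially small. For every prior, however correlated, we give an exactly incentive-compatible algorithm with Bayesian regret $T_0+O(\sqrt{KT\log(T/p)})$. We prove a matching lower bound when $p$ is polynomially small in $T$. We also answer a question of Sellke and Slivkins. For Beta and truncated Gaussian priors of variance at least $\sigma^2$, sampling every arm can require a number of rounds exponential in $1/\sigma$, but it costs only $\mathrm{poly}(K,1/\sigma)$ Bayesian regret. Polynomial dependence on $1/\sigma$ is necessary.

## 1. Introduction

### Model

There are $K\ge2$ arms, with mean vector $\mu\in[0,1]^K$ drawn from a known prior. In round $t$ the planner recommends an arm $A_t$ to a new agent and observes an independent Bernoulli$(\mu_{A_t})$ reward. The agent knows the prior, the algorithm and $t$, and sees only $A_t$. For a random arm $A$, put
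$$\Gamma_{ij}(A)=\mathbb E[(\mu_i-\mu_j)\mathbf 1\{A=i\}],\qquad \operatorname{reg}(A)=\mathbb E[\max_i\mu_i-\mu_A].$$
An algorithm is *Bayesian incentive-compatible* (BIC) if $\Gamma(A_t)\ge0$ entrywise for every $t$. Its Bayesian regret is $\mathrm{BR}(T)=\sum_{t\le T}\operatorname{reg}(A_t)$.

A *greedy* arm is one with the largest posterior mean. Recommending a greedy arm on an event known to the planner contributes nonnegatively to every entry of $\Gamma$.

The letters $C,c$ denote positive absolute constants that may change from line to line. The law $\mathrm{Geom}(\gamma)$ gives mass $(1-\gamma)\gamma^a$ to $a=0,1,2,\dots$.

Some priors make exploration impossible, so an assumption is needed.

**Definition.** A *$(T_0,p)$-seed* is a BIC algorithm for $T_0$ rounds, together with an arm $\Pi$ computed from its history and independent randomness, such that $\Gamma_{ij}(\Pi)\ge p>0$ for all $i\ne j$.

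Since $p\le\Pr[\Pi=i]$ for every $i$, we have $p\le1/K$. A seed exists whenever some BIC algorithm recommends each arm with strict incentives in some round: let $\Pi$ repeat the recommendation of a uniformly random one of those $K$ rounds.

### Best previous results

Kremer, Mansour and Perry [1] introduced the problem. Without incentives, the optimal worst-case regret is $\Theta(\sqrt{KT})$.

**Correlated priors.** Mansour, Slivkins and Syrgkanis [2] assume that the arms can be ordered so that, for some $k,\Delta,\rho>0$:

> **(M)** For every $i$, with probability at least $\rho$, the posterior mean of arm $i$ given $k$ samples of each of arms $1,\dots,i-1$ exceeds that of every other arm by at least $\Delta$.

Their reduction explores once per phase, and the phase length scales as $1/(\Delta\rho)$. The resulting bound is $\sqrt{T}$ times a factor polynomial in $1/(\Delta\rho)$. This factor is exponential in $K$ in natural examples. Later improvements require structure: independent arms [3], independent atoms in semi-bandits [4, 5], or linear rewards with geometric conditions [5, 6].

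**Independent priors.** Sellke and Slivkins [3] obtain regret $O(\sqrt{KT})$ plus the length of an initial sampling phase. Let $\sigma^2=\min_i\operatorname{Var}(\mu_i)$. For Beta and truncated Gaussian priors this length is $\exp(\mathrm{poly}(1/\sigma))$, and they prove that exponentially many rounds can be needed even to sample each arm once. They ask whether the *Bayesian regret* of collecting one sample of each arm can be polynomial in $1/\sigma$, noting that "even a constant dependence on $\sigma$ is not ruled out." They also leave correlated priors open.

**Uncertain arrival times.** Ramalingam, Bastani and Roth [7] show that low weighted swap regret gives approximate incentive compatibility when agents are uncertain about their position. Our agents know their position, and our incentives are exact.

### New results

**Theorem 1.** Let the prior be arbitrary and admit a $(T_0,p)$-seed.

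(a) There is a BIC algorithm such that, for all $T$,
$$\mathrm{BR}(T)\le T_0+C\sqrt{KT\log(T/p)}.$$

(b) Suppose also that
$$\Pr[|\mu_i-\mu_j|\le x]\le Dx\qquad\text{for all }i\ne j\text{ and }x>0.\tag{1}$$
Then there is a BIC algorithm with $\operatorname{reg}(A_{T_0+t})\le CDK^4\log(t/p)\log^2(Kt)/t$ for all $t\geq1$. Consequently
$$\mathrm{BR}(T)\le T_0+CDK^4\log(T/p)\log^3(KT).$$

**Corollary 2.** Under (M), there is a BIC algorithm with
$$\mathrm{BR}(T)\le Kk+C\sqrt{KT\big(K\log\tfrac{2}{\Delta\rho}+\log T\big)}.$$

Thus the dependence on $1/(\Delta\rho)$ drops from polynomial to logarithmic.

**Theorem 3.** Let the arms be independent, each with variance at least $\sigma^2$. Suppose each prior is either $\mathrm{Beta}(a,b)$ with $a,b\ge1$, or a Gaussian centered in $[0,1]$ and conditioned on $[0,1]$.

(a) There is a BIC algorithm with $\mathrm{BR}(T)\le \mathrm{poly}(K,1/\sigma)\log^4(2T)$ for all $T$.

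(b) For every $r\geq1$, some BIC algorithm almost surely collects $r$ samples of every arm by a deterministic time $T^*$, with
$$\mathrm{BR}(T^*)\le\mathrm{poly}(K,1/\sigma)+4rK/\sigma^2.$$

(c) There are two-arm Beta instances with $\sigma\to0$ on which every BIC algorithm that almost surely samples both arms by time $T^*$ has $\mathrm{BR}(T^*)\ge c/(\sigma\log(1/\sigma))$.

Parts (b) and (c) answer the question of Sellke and Slivkins.

**Theorem 4.** Let $T\ge K\ge2$ and $0<p\le T^{-50}$. There is an independent prior with a $(T_0,p)$-seed, $T_0\le C\log(1/p)$, on which every BIC algorithm has
$$\mathrm{BR}(T)\ge c\min\{T,\sqrt{KT\log(1/p)}\}.$$

In this range Theorem 1(a), capped at $T$, is optimal up to a constant. For $p>T^{-50}$ it gives $T_0+O(\sqrt{KT\log T})$. The earlier bounds avoid this $\sqrt{\log T}$ factor for a fixed prior as $T\to\infty$, at the cost of the exponential terms described above. We do not optimize the polynomials or address computation time.

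### Method

Our way of paying for exploration resembles the mechanism of Bahar, Smorodinsky and Tennenholtz [8], designed for two deterministic arms on a social network. It reuses one favorable event in every round to pay for exploration on a fresh slice of the probability space. It also splits that event into thin copies with the same conditional mean.

A thin copy costs little regret, and Section 6 uses this directly. For Theorem 1, the slices are the possible *start times* of a learning algorithm, and their probabilities grow geometrically. (Geometric growth of exploration also appears in [3].) The age of the learner then looks geometric to every agent. We build a learner that is exactly BIC at a geometric age, so the slices pay for each other. The favorable event pays only for a missing geometric tail, which is why $p$ enters logarithmically.

## 2. An index policy at a geometric time

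We first turn Bernoulli rewards into exact Gaussians. The Poisson device below is standard for Bernoulli factories. Dughmi et al. [9] use it to obtain exact incentives in mechanism design.

**Lemma 5.** There are a random object $\omega$, an integer $\tau(\omega)\ge1$ with $\mathbb Ee^{c\tau}<\infty$, and a map $X$ with the following property. For every $v\in[0,1]$, if $y_1,y_2,\dots$ are i.i.d. Bernoulli$(v)$ and independent of $\omega$, then $X(\omega,y_1,\dots,y_{\tau(\omega)})\sim N(v,1)$.

*Proof.* Let $\omega=(x_k,N_k)_{k\ge1}$ be i.i.d., where $x_k$ has density proportional to $e^{-x^2/2+x_+}$ and, given $x_k$, $N_k$ is Poisson$(|x_k|)$. Trial $k$ reads $N_k$ fresh bits and accepts if all of them equal $\mathbf 1\{x_k>0\}$.

Given $x_k=x$, the acceptance probability is $e^{-x(1-v)}$ for $x>0$ and $e^{-|x|v}$ for $x\le0$. Both equal $e^{xv-x_+}$. The first accepted $x_k$, which we call $X$, therefore has density proportional to $e^{-x^2/2+xv}$.

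A trial with $N_k=0$ always accepts. Let $\tau$ be one plus the sum of the $N_k$ before the first such trial. Then $\tau$ bits suffice, and
$$\mathbb Ee^{c(\tau-1)}=\Pr[N_1=0]\sum_{r\ge0}\mathbb E[e^{cN_1}\mathbf 1\{N_1>0\}]^r.$$
All exponential moments of $N_1$ are finite. As $c\to0$, the ratio of this series tends to $\Pr[N_1>0]<1$, so the series converges for small $c$. ∎

Fix a sufficiently large absolute integer $C_0\ge2$. For an integer $n\ge C_0K$, write $\gamma=e^{-1/n}$.

**Lemma 6.** For every $m\le K$ there are an algorithm for $m$ Bernoulli arms and a random vector $Z\in\mathbb R^m$, neither depending on the arm means, such that
$$\mathbb EZ_i=0,\qquad \mathbb E\max_iZ_i\le C\sqrt{K/n},\qquad \mathbb EZ_i^2\le CK\log^2(n)/n,\tag{2}$$
and the following holds. For any means $v\in[0,1]^m$, let $I$ be the arm chosen at pull $a+1$, where $a\sim\mathrm{Geom}(\gamma)$ is independent. Then $I$ can be coupled with $Z$ so that
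$$I\in\arg\max_i(v_i+Z_i).\tag{3}$$

The algorithm is a version of MOSS [10]. The use of the running minimum of an index follows Weber [11].

*Proof.* **Step 1: the algorithm.** Put $h=\sqrt{n/K}\geq1$ and
$$w(g)=4\sqrt{\log_+(h^2/g)/g},$$
which is nonincreasing in $g$. The *Gaussian policy* samples each arm once, in uniformly random order. After that it samples an arm maximizing the empirical mean plus $w(g)$, where $g$ is that arm's number of samples.

Let $P$ be the law of $\omega$ and put $\beta=1/\mathbb E\gamma^{-\tau}$. Jensen's inequality gives $\mathbb Ee^{\tau/n}\le(\mathbb Ee^{c\tau})^{1/(cn)}$, so $0<1-\beta\le C/n$. Define the probability measure
$$Q(d\omega)=\beta\gamma^{-\tau(\omega)}P(d\omega).$$
Our algorithm implements each step of the Gaussian policy by a *block*. It draws a fresh $\omega\sim Q$, pulls the requested arm $\tau(\omega)$ times, and returns $X$ to the policy.

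**Step 2: the geometric time undoes the tilt.** Let $I_k$ and $\tau_k$ be the arm and length of block $k$. Since $I_{k+1}$ is determined before block $k+1$,
$$\Pr[I=i]=\sum_{k\ge0}\mathbb E_Q\big[(\gamma^{\tau_1+\dots+\tau_k}-\gamma^{\tau_1+\dots+\tau_{k+1}})\mathbf 1\{I_{k+1}=i\}\big]=\sum_{k\ge0}(\beta^k-\beta^{k+1})\Pr\nolimits_P[I_{k+1}=i].$$
Under $P$ the returned values are fresh $N(v_i,1)$ samples. So $I$ is distributed as the arm chosen by the Gaussian policy, on true Gaussian rewards, after $\mathrm{Geom}(\beta)$ steps.

**Step 3: the representation.** Give arm $i$ a tape of samples $v_i+\xi_{i,g}$, $g\geq1$, with i.i.d. standard normal $\xi_{i,g}$. Mark each cell independently with probability $1-\beta$. The policy ignores the marks, so we may take $I$ to be the arm of the first marked cell that is read.

Let $G_i\sim\mathrm{Geom}(\beta)$ be the number of cells before the first mark on tape $i$. After $g$ samples, arm $i$ has index $v_i+U_{i,g}$, where
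$$U_{i,g}=S_{i,g}/g+w(g),\qquad S_{i,g}=\xi_{i,1}+\dots+\xi_{i,g}.$$

Let $\mathcal B$ be the event that some $G_i=0$. Then $\Pr[\mathcal B]\le C/h^2$. On $\mathcal B$, the arm $I$ is determined by the marks and the initial order, and we let $Y$ be the $I$-th unit vector. Off $\mathcal B$, let
$$Y_i=\min_{1\le g\le G_i}U_{i,g}.$$
The vector $Y$ is exchangeable and does not depend on $v$.

We claim that $I$ maximizes $v_i+Y_i$. On $\mathcal B$ this holds because $v\in[0,1]^m$. Off $\mathcal B$, arm $I$ was selected at each of its sample counts $1,\dots,G_I$, so it was once selected with index $v_I+Y_I$. At that moment every other arm $j$ had between $1$ and $G_j$ samples, and hence had index at least $v_j+Y_j$. This proves the claim. Subtracting $\mathbb EY_1$ from every coordinate gives a centered vector $Z$ satisfying (3).

**Step 4: the lower tail.** Drop the subscript $i$. For $r=1,2,4,\dots$, let $M_r=\max_{0\le g\le2r}(-S_g)$ and $y_r=r\,w(2r)$. For $r\le g<2r$ we have $-U_g\le(M_r-y_r)/r$. The maximal inequality $\Pr[M_r>x]\le e^{-x^2/(4r)}$ gives
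$$\mathbb E(M_r-y_r)_+^2\le4r\,e^{-y_r^2/(4r)}=4r\min\{1,2r/h^2\}^2.$$
Summing over dyadic $r$,
$$\mathbb E(Y_i)_-^2\le\sum_r\frac4r\min\{1,2r/h^2\}^2\le\frac{C}{h^2}.\tag{4}$$

**Step 5: the upper tail.** Off $\mathcal B$ we have $Y_i\le U_{i,G_i}$. The variable $G_i$ is independent of the samples, and $\Pr[G_i=g]\le C/n$. Since $\mathbb EU_g^2\le C\log(n)/g$,
$$\mathbb E(Y_i)_+^2\le\Pr[\mathcal B]+C\log n\sum_{g\ge1}\frac{\Pr[G_i=g]}g\le \frac{C(K+\log^2n)}n.$$
With (4), this proves the second-moment bound in (2).

For the maximum, comparison with an integral gives
$$\sum_{g\le h^2}\mathbb E(U_g)_+\le\sum_{g\le h^2}\big(g^{-1/2}+w(g)\big)\le Ch.$$
For $g>h^2$ we have $w(g)=0$, so $\mathbb E(U_g-1/h)_+\le h^3\,\mathbb EU_g^4=3h^3/g^2$. These terms also sum to at most $Ch$. Hence
$$\mathbb E\max_iY_i\le\Pr[\mathcal B]+\frac1h+\frac{CK}n\sum_{g\ge1}\mathbb E(U_g-1/h)_+\le\frac Ch.$$
By (4), $-\mathbb EY_1\le C/h$. Thus $\mathbb E\max_iZ_i\le C/h$. ∎

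## 3. A learner that is exactly BIC at a geometric age

**Lemma 7.** For every prior and every $n\ge C_0K$ there is a bandit algorithm, with successive arms $L_0,L_1,\dots$, such that for independent $a\sim\mathrm{Geom}(\gamma)$,
$$\Gamma(L_a)\ge0\qquad\text{and}\qquad\operatorname{reg}(L_a)\le\varepsilon(n).$$
In general one can take $\varepsilon(n)=C\sqrt{K/n}$. Under (1) one can take $\varepsilon(n)=CDK^4\log^2(n)/n$.

*Proof.* Given a map $b:[m]\to[K]$, run the algorithm of Lemma 6 on $m$ *slots*, where pulling slot $i$ means pulling arm $b(i)$. Then $L_a=b(I)$, where $I$ maximizes $\mu_{b(i)}+Z_i$ and $Z$ is independent of $\mu$. Define
$$R(b)=\mathbb E\mu_{b(I)},\qquad F(b)=\mathbb E\max_i\mu_{b(i)},\qquad\Phi(b)=\mathbb E\max_i(\mu_{b(i)}+Z_i).$$
Since $Z$ is centered and independent of $\mu$,
$$R(b)\le F(b)\le\Phi(b)=R(b)+\mathbb EZ_I.\tag{5}$$

Put $d_{ij}=\mathbb E[(\mu_{b(i)}-\mu_j)\mathbf 1\{I=i\}]$. Then $\Gamma_{kj}(L_a)=\sum_{i:\,b(i)=k}d_{ij}$, so it suffices to make every $d_{ij}$ nonnegative.

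Let $b^{i\to j}$ be $b$ with slot $i$ reassigned to arm $j$. Evaluating the maximum in $\Phi(b^{i\to j})$ at the slot $I$ chosen under $b$ gives
$$\Phi(b^{i\to j})\ge\Phi(b)-d_{ij}.\tag{6}$$

*General priors.* Choose $b$ to maximize $\Phi$ over all maps $[K]\to[K]$. By (6), every $d_{ij}\ge0$. Moreover,
$$R(b)\ge\Phi(b)-\mathbb E\max_iZ_i\ge\Phi(\mathrm{id})-C\sqrt{K/n}\ge\mathbb E\max_i\mu_i-C\sqrt{K/n}.$$

*Priors satisfying (1).* Let $b$ be injective, write $v_i=\mu_{b(i)}$, and let $J$ be the first maximizer of $v$. Then $\mathbb EZ_J=0$ and $0\le v_J-v_I\le Z_I-Z_J$. Conditioning on $Z$ and using (1) and (2),
$$\mathbb EZ_I\le\sum_{i<j}\mathbb E\big[|Z_i-Z_j|\,\mathbf 1\{|v_i-v_j|\le|Z_i-Z_j|\}\big]\le D\sum_{i<j}\mathbb E(Z_i-Z_j)^2\le\lambda,$$
where $\lambda=CDK^3\log^2(n)/n$. So $R(b)\ge\Phi(b)-\lambda$ for every injection $b$.

Now choose $m\in[K]$ and an injection $b:[m]\to[K]$ to maximize $\Phi(b)-\lambda m$. If $j$ is outside the image of $b$, then $b^{i\to j}$ is injective, and (6) gives $d_{ij}\ge0$.

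Suppose instead that $j\ne b(i)$ is in the image. Let $b^-$ be the injection with slot $i$ deleted. The rule that replaces recommendation $b(i)$ by $j$ has expected reward $R(b)-d_{ij}$ and uses only arms in the image of $b^-$. Therefore
$$R(b)-d_{ij}\le F(b^-)\le\Phi(b^-)\le\Phi(b)-\lambda\le R(b),$$
and again $d_{ij}\ge0$. Finally,
$$R(b)\ge\Phi(b)-\lambda\ge\Phi(\mathrm{id})-K\lambda\ge\mathbb E\max_i\mu_i-K\lambda.\qquad∎$$

## 4. Hiding the start time

**Lemma 8.** Suppose the planner has computed the seed arm $\Pi$ and an arm $B$ with $\Gamma(B)\ge0$. For $n\ge C_0K$, it can run a BIC *epoch* of $\ell=\lceil n\log(n/p)\rceil$ rounds in which:

- every round has regret at most $\operatorname{reg}(B)+\varepsilon(n)+1/n$;
- the last round has regret at most $\varepsilon(n)+2/n$.

*Proof.* With probability $1/n$, independently of everything else, recommend $\Pi$ throughout the epoch. Otherwise draw an independent $W\sim\mathrm{Geom}(\gamma)$. Label the rounds in countdown order $r=\ell-1,\dots,0$.

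- If $W\ge\ell$, recommend $B$ throughout.
- If $W<\ell$, recommend $B$ while $r>W$. From round $r=W$ onward, run a fresh copy of the learner of Lemma 7, which ignores all earlier data.

The joint law of $(\mu,L_s)$ does not depend on the start time. So the recommendation $A$ in round $r$ satisfies
$$\Gamma(A)=\frac1n\Gamma(\Pi)+\Big(1-\frac1n\Big)\Big[\gamma^r\sum_{s=0}^{\ell-r-1}(1-\gamma)\gamma^s\,\Gamma(L_s)+(1-\gamma^r+\gamma^\ell)\,\Gamma(B)\Big].\tag{7}$$
If the sum ran to infinity, it would be entrywise nonnegative by Lemma 7. The omitted terms have total weight $\gamma^r\gamma^{\ell-r}=\gamma^\ell$, and all entries of $\Gamma$ lie in $[-1,1]$. Hence, for $i\ne j$,
$$\Gamma_{ij}(A)\ge p/n-\gamma^\ell\ge0.$$

Identity (7) also holds with $\operatorname{reg}$ in place of $\Gamma$. It gives
$$\operatorname{reg}(A)\le1/n+\gamma^r\varepsilon(n)+(1-\gamma^r+\gamma^\ell)\operatorname{reg}(B).$$
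Both claims follow, the second by taking $r=0$ and using $\gamma^\ell\le1/n$. ∎

**Proof of Theorem 1.** Run the seed, and then run epochs with parameters $n_k=2^kC_0K$ for $k=0,1,\dots$. In epoch $0$ take $B=\Pi$. In each later epoch let $B$ be the last recommendation of the previous epoch. By induction the algorithm is BIC.

By Lemma 8, every round of epoch $k\geq1$ has regret at most $C\varepsilon(n_k)$. The same holds for $k=0$, because regret is at most $1$ and (1) forces $D\ge1$.

Suppose round $T_0+t$ lies in epoch $k$. Epoch $j$ has length between $n_j$ and $2n_j\log(n_j/p)$, so
$$n_k\le\max\{C_0K,2t\},\qquad t\le4n_k\log(n_k/p).$$
Since $2\le K\le1/p$, the first inequality gives $\log(n_k/p)\le C\log(t/p)$ and $\log n_k\le C\log(Kt)$. The second then gives $1/n_k\le C\log(t/p)/t$.

Thus $\operatorname{reg}(A_{T_0+t})$ is at most $C\sqrt{K\log(t/p)/t}$ in case (a), and at most $CDK^4\log(t/p)\log^2(Kt)/t$ in case (b). Sum over $t$. ∎

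## 5. Constructing seeds

**Proof of Corollary 2.** Put $\alpha=\Delta\rho/2\le1/2$. By Theorem 1(a), it suffices to construct a $(Kk,\alpha^K)$-seed.

Using independent randomness, draw nested events $F_1\supseteq\dots\supseteq F_K$ with $\Pr[F_i]=\alpha^{i-1}$. Run $K$ phases of $k$ rounds. Phase 1 plays arm 1, which is best under the prior by (M). In phase $i\ge2$:

- on $F_i$, recommend arm $i$;
- on $F_{i-1}\setminus F_i$, recommend the best arm given the samples of arms $1,\dots,i-1$ from the earlier phases;
- off $F_{i-1}$, recommend arm 1.

The last two cases contribute nonnegatively to $\Gamma$. By (M), the second contributes at least $\alpha^{i-2}(1-\alpha)\Delta\rho\ge\alpha^{i-1}$ to each $\Gamma_{ij}$ with $j\neq i$. This covers the loss of at most $\Pr[F_i]$ from the first case.

Put $F_{K+1}=\emptyset$. On $F_i\setminus F_{i+1}$, let $\Pi$ be the best arm given the samples from phases $1,\dots,i-1$. Then $\Gamma_{ij}(\Pi)\ge\alpha^{i-1}\Delta\rho/2\ge\alpha^K$ for $j\ne i$. ∎

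For independent priors the greedy algorithm is itself a seed. As in [3], we use runs of zero rewards.

**Lemma 9.** Let the arms be independent, with prior means $m_i$ and variances at least $\sigma^2>0$. Let $N\ge1$ be such that every arm's posterior mean after $N$ samples, all zero, is below $\min_im_i$. Run the greedy algorithm, with fixed tie-breaking, for $KN$ rounds. Its history determines disjoint events $E_1,\dots,E_K$ with
$$\Pr[E_i]\ge\sigma^{2KN},\qquad\mathbb E[\mu_i-\mu_j\mid E_i]\ge\sigma^2\quad(j\ne i).$$
In particular there is a $(KN,\sigma^{2KN+2})$-seed.

*Proof.* Follow the history on which all rewards are zero. While some arm is unplayed, no arm with $N$ samples is played again. So each arm $i$ is first played at some time $t_i\le KN$. Let $E_i$ be the event that the first nonzero reward occurs at time $t_i$. These events are disjoint.

Since $\sigma^2\le m_j(1-m_j)$, both $m_j$ and $1-m_j$ are at least $\sigma^2$. Independence and the inequality $\mathbb E(1-\mu_j)^s\ge(1-m_j)^s$ give $\Pr[E_i]\ge\sigma^{2t_i}$.

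On $E_i$, just before time $t_i$, every other arm has posterior mean at most $m_i$. The reward 1 raises the posterior mean of arm $i$ by $\operatorname{Var}(\mu_i)/m_i\ge\sigma^2$ and leaves the others unchanged.

For the seed, let $\Pi=i$ on $E_i$, and let $\Pi$ be greedy elsewhere. ∎

## 6. Proof of Theorem 3

**Part (a).** We show that Lemma 9 applies with $N=\lceil C\sigma^{-4}\rceil$. Since $m_i\ge\sigma^2$, it suffices that $N$ zeros push each posterior mean below $\sigma^2$.

For $\mathrm{Beta}(a,b)$, the variance bound gives $a\le1/(4\sigma^2)$. The posterior mean is $a/(a+b+N)<\sigma^2$.

For a truncated $N(\nu,s^2)$ we have $s\ge\sigma$, because conditioning a Gaussian on an interval does not increase its variance. Put $x=\sigma^2/4$. The unnormalized density on $[0,1]$ lies between $e^{-1/(2\sigma^2)}$ and $1$, so $\Pr[\mu_i\le x]\ge xe^{-1/(2\sigma^2)}$. The posterior mean is therefore at most
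$$2x+\frac{(1-2x)^N}{(1-x)^N\Pr[\mu_i\le x]}\le2x+\frac{e^{-Nx+1/(2\sigma^2)}}x\le3x<\sigma^2.$$

We thus have a seed with $T_0=KN$ and $p=\sigma^{2KN+2}$. In particular $\log(1/p)\le CK\sigma^{-4}\log(1/\sigma)$.

Both families are log-concave. A log-concave density on $\mathbb R$ with variance 1 is bounded by 1 [12, Lemma 5.5]. So our densities are bounded by $1/\sigma$, and (1) holds with $D=2/\sigma$. Theorem 1(b) gives the claim.

**Part (b).** Run this algorithm for $T_0+t$ rounds, with $t=\lceil p^{-C'}\rceil$. Since $K,D\le1/p$, a large absolute constant $C'$ ensures $\operatorname{reg}(A_{T_0+t})\le p$. The regret so far is at most
$$T_0+CDK^4\log^4(1/p)=\mathrm{poly}(K,1/\sigma).$$
From now on a greedy arm has regret at most $p$, because it is at least as good as repeating $A_{T_0+t}$.

We sample arm $i$ with a slicing mechanism like that of [8]. Intersect $E_i$ with an independent event to obtain a thin copy $E_i'$ of probability exactly $p/\sigma^2$. Let $J=\lceil2/p\rceil$, and draw $U$ independently and uniformly from $[J]$. In round $u$ of a phase of $J$ rounds, recommend arm $i$ on the event $E_i'\cup\{U=u\}$, and a greedy arm otherwise.

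Arm $i$ is certainly sampled. Only row $i$ of $\Gamma$ needs checking, and for $j\ne i$,
$$\Gamma_{ij}\ge(1-1/J)\,p-1/J\ge0.$$
Each round has regret at most $1/J+p/\sigma^2+p$. Since $J\le3/p$ and $\sigma^2\le1/4$, the phase costs at most $4+3/\sigma^2\le4/\sigma^2$. Run $r$ such phases for each arm.

**Part (c).** Let $u$ be a large integer and $M=u^2$. Take
$$\mu_1\sim\mathrm{Beta}(M/2,M/2),\qquad\mu_2\sim\mathrm{Beta}(M/2-u,M/2+u).$$
Then $\sigma\asymp1/u$. By asymptotic normality of Beta laws, $u(\mu_2-\mu_1)$ converges in law to $N(-1,1/2)$. Hence $\mathbb E(\mu_2-\mu_1)_+\ge c/u$.

Let $V_t$ be the planner's posterior mean of $\mu_2-\mu_1$ when it chooses $A_t$. This martingale starts at $-1/u$ and has increments of size at most $1/M$. For $t\le t_*=\lfloor M/(16\log M)\rfloor$, Azuma's inequality gives
$$\Pr[V_t>-1/(2u)]\le e^{-M/(8t)}\le M^{-2}.$$
It follows that
$$0\le\Gamma_{21}(A_t)=\mathbb E[V_t\mathbf 1\{A_t=2\}]\le M^{-2}-\frac{(\Pr[A_t=2]-M^{-2})_+}{2u}.$$
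Thus $\Pr[A_t=2]\le(2u+1)M^{-2}$. These probabilities sum to less than 1 over $t\le t_*$, so $T^*>t_*$. In each of these rounds,
$$\operatorname{reg}(A_t)=\mathbb E(\mu_2-\mu_1)_+-\Gamma_{21}(A_t)\ge c/u-M^{-2}.$$
The total is at least $cu/\log u$. ∎

## 7. Proof of Theorem 4

Put
$$\Lambda=\log(1/p),\qquad q=\sqrt p,\qquad\delta=\frac1{8(K-1)},\qquad\eta=\min\Big\{\frac18,\frac1{12}\sqrt{\frac{K\Lambda}T}\Big\}.$$
Then $\eta\ge1/(12\sqrt T)$ and $q\le T^{-25}\le\eta^2/(4K^2)$. The arms are independent:

- $\mu_1=0$ with probability $q$, and $\mu_1=1/2$ otherwise;
- for $i\ge2$, $\mu_i=1/2+\eta$ with probability $\delta$ (call the arm *good*), and $\mu_i=1/2-\eta$ otherwise.

**The seed.** The arms $i\ge2$ have a common prior mean $m\in[3/8,\,1/2-3\eta/4]$, which is below $\mathbb E\mu_1$. Let $N\geq1$ be the least number of initial zeros that takes the posterior mean of arm 1 below $m$. After $\lceil\log_2(1/q)\rceil$ zeros this mean is at most $1/4$, so $N\le C\Lambda$.

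Run the greedy algorithm for $N+1$ rounds, breaking ties in favor of arm 1 and otherwise uniformly. Let $\Pi$ be the greedy arm afterwards.

If the first reward is 1, arm 1 stays best by at least $3\eta/4$. Hence $\Gamma_{1j}(\Pi)\ge\eta/8\ge p$ for $j\neq1$.

For $i\ge2$, with probability at least $qm/(K-1)$ the first $N$ rewards are zero and arm $i$ is then played and returns 1. Arm $i$ then leads by at least $\operatorname{Var}(\mu_i)/m$. So, for $j\ne i$,
$$\Gamma_{ij}(\Pi)\ge\frac{4q\eta^2\delta(1-\delta)}{K-1}\ge\frac{q\eta^2}{4K^2}\ge q^2=p.$$

**Exploration grows slowly.** Fix a BIC algorithm and an arm $i\ge2$. Let $P_\pm$ be the law of the process conditional on $\mu_1=1/2$ and $\mu_i=1/2\pm\eta$. Put
$$x_t=P_-[A_t=i],\qquad y_t=P_+[A_t=i],\qquad X_t=\sum_{s<t}x_s.$$
The constraint $\Gamma_{i1}(A_t)\ge0$ gives $0\le q+(1-q)\eta\big(\delta y_t-(1-\delta)x_t\big)$. Hence
$$x_t\le2\delta y_t+4q/\eta.\tag{8}$$

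The other means have the same law under $P_-$ and $P_+$. The Kullback–Leibler divergence between Bernoulli$(1/2-\eta)$ and Bernoulli$(1/2+\eta)$ is at most $18\eta^2$. By the chain rule, $\mathrm{KL}(P_-\|P_+)$ for the process up to the choice of $A_t$ is at most $18\eta^2X_t$. This divergence bounds the squared Hellinger distance, so $(\sqrt{y_t}-\sqrt{x_t})^2\le18\eta^2X_t$. Therefore
$$y_t\le2x_t+36\eta^2X_t.\tag{9}$$

Substitute (9) into (8), and use $4\delta\le1/2$ and $\delta\le1/(4K)$:
$$x_t\le\frac{36\eta^2}KX_t+\frac{8q}\eta.$$
By induction, for $t\le T$,
$$x_t\le\frac{8q}\eta\Big(1+\frac{36\eta^2}K\Big)^{t-1}\le\frac{8q}\eta e^{\Lambda/4}=\frac{8p^{1/4}}\eta.$$
Now (9) gives $y_t\le8(T+2)p^{1/4}/\eta\le192\,T^{3/2}p^{1/4}\le1/2$.

**Regret.** Condition on $\mu_1=1/2$. Some arm is good with probability at least $1-e^{-1/8}>0.117$. In any round $t\le T$, the recommended arm is good with probability at most $(K-1)\delta/2=1/16$. So with probability at least $1/20$ the round loses at least $\eta$. Therefore
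$$\mathrm{BR}(T)\ge(1-q)\,\eta T/20\ge c\min\{T,\sqrt{KT\Lambda}\}.\qquad∎$$
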